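\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\ord{\operatorname{ord}}
\def\SL{\operatorname{SL}}

\begin{document}

\title{On Congruences between Markoff Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for almost all pairs of Markoff triples of height at most $X$, the largest modulus to which the two triples are congruent is at most $\exp((\log\log X)^{35})$. In particular, for almost all primes $p$, reduction modulo $p$ is essentially injective on the first $p^{1-\varepsilon}$ Markoff triples. We deduce a large sieve inequality for Markoff numbers, and show that almost every Markoff number $z$ has a prime power divisor exceeding $(\log z)^{3/2-o(1)}$. The results are unconditional. They do not use the conjectured expansion of the Markoff graphs.
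\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A \emph{Markoff triple} is a solution in positive integers of
\begin{equation}\label{eq:Markoff}
x^2+y^2+z^2=3xyz .
\end{equation}
The equation is quadratic in each variable, and exchanging the two roots gives three involutions. Markoff~\cite{Mar} showed that they lead from $(1,1,1)$ to every triple. We write $\cM(X)$ for the set of Markoff triples with $x\le y\le z\le X$, and call $z$ the \emph{Markoff number} of the triple. Markoff numbers are always counted once for each such triple. The set $\cM(X)$ is very sparse: by a theorem of Zagier~\cite{Zag},
$$
M=\#\cM(X)\sim c(\log X)^2
$$
for a constant $c>0$.

The same involutions define a graph $\cX_p$ on the nonzero solutions of~\eqref{eq:Markoff} modulo a prime $p$. Baragar~\cite{Bar} conjectured that $\cX_p$ is connected. Bourgain, Gamburd and Sarnak~\cite{BGS1,BGS2} found a component containing all but $p^{o(1)}$ vertices, and Konyagin, Makarychev, Shparlinski and Vyugin~\cite{KMSV} made this bound more precise. Chen~\cite{Chen} then proved the conjecture for large $p$, see also~\cite{Martin}, and a recent preprint of Jabara~\cite{Jab} treats every $p\ge 5$.

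One of the main purposes of these graphs is to study the arithmetic of the integer triples. Connectivity deals with each fixed modulus, and in this way it is shown in~\cite{BGS1,BGS2} that almost all Markoff numbers are composite. In a different direction, Corvaja and Zannier~\cite{CZ} used the subspace theorem to bound from below the greatest prime factor of a product of two coordinates. Both results are qualitative. For quantitative statements one has to let the modulus be a power of $M$. The spectral gap supplied by connectivity is only a negative power of $p$, which is useful only for $p$ up to a power of $\log M$. The expected remedy is the following.

\begin{conj}[Bourgain, Gamburd and Sarnak~\cite{BGS2}]\label{conj:exp}
The graphs $\cX_p$ form a family of expanders.
\end{conj}

This conjecture is open, and we do not prove it. Instead we bound directly how often integer triples are congruent to each other, for all moduli at once.

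For distinct $P,P'\in\Z^3$, let $\gcd(P-P')$ be the greatest common divisor of the three coordinates of $P-P'$. With $\Lambda$ the von Mangoldt function,
\begin{equation}\label{eq:gcd}
\log\gcd(P-P')=\sum_{q:\ P\equiv P'\ (\mathrm{mod}\ q)}\Lambda(q).
\end{equation}
For $P,P'\in\cM(X)$ this is trivially at most $\log X$, which is the inequality behind Gallagher's larger sieve~\cite{Gal}. The theorem of Bugeaud, Corvaja and Zannier~\cite{BCZ} on $\gcd(a^n-1,b^n-1)$, and its interpretation through Vojta's conjecture~\cite{Sil}, suggest that the typical size is $o(\log X)$. We show that it is at most a power of $\log\log X$.

\subsection{New results}

Throughout, $X$ is sufficiently large and
$$
\cL=\log\log X .
$$
The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute.

\begin{theorem}\label{thm:gcd}
For every $K\ge\cL$ there is a set $\cM^*\subseteq\cM(X)$, omitting $O(M\cL/K)$ triples, such that
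$$
\sum_{\substack{P,P'\in\cM^*\\ P\ne P'}}\log\gcd(P-P')\ll K^{17}M^2 .
$$
In particular, $\gcd(P-P')\le\exp(\cL^{35})$ for all but $O(M^2/\cL)$ pairs $P,P'\in\cM(X)$.
\end{theorem}

Theorem~\ref{thm:gcd} involves every modulus up to $X$, while Conjecture~\ref{conj:exp} would give equidistribution only modulo primes up to a power of $\log X$. For the graphs $\cX_p$ it has the following meaning.

\begin{cor}\label{cor:graph}
Take $K=\cL^2$ in Theorem~\ref{thm:gcd}, and let $Q\ge\cL^{35}$. For all but $O(\pi(Q)/\cL)$ primes $p\le Q$, at most $\cL^{35}M^2/Q$ ordered pairs of distinct triples of $\cM^*$ are congruent modulo $p$. For these primes, $\cM(X)$ occupies $\gg\min\{M,\,Q\cL^{-35}\}$ vertices of $\cX_p$. If $Q\ge\cL^{36}M$, it occupies $(1+O(1/\cL))M$ vertices.
\end{cor}

The trivial bound for~\eqref{eq:gcd} gives the last assertion only when $Q$ is larger than $M^{3/2}$. On the other hand, $\cX_p$ has about $p^2$ vertices, so Corollary~\ref{cor:graph} reaches only the square root of full equidistribution.

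Next we pass from triples to Markoff numbers.

\begin{theorem}\label{thm:sieve}
There is a set $\cM^\dagger\subseteq\cM(X)$, omitting $O(M/\cL)$ triples, such that for all integers $a$ and $n\ge1$,
$$
\sum_{(x,y,z)\in\cM^\dagger}\log\gcd(z-a,n)\ll \cL^{19}M\left((\log n)^{2/3}+\frac{\log n}{(\log X)^{1/2}}\right).
$$
\end{theorem}

Taking for $n$ the product of the primes up to $Q\le(\log X)^{3/2}$, and choosing $a$ by the Chinese remainder theorem, we obtain the large sieve inequality
$$
\sum_{p\le Q}\log p\;\max_{a}\#\{(x,y,z)\in\cM^\dagger:\ z\equiv a\ (\mathrm{mod}\ p)\}\ll\cL^{19}MQ^{2/3}.
$$
Its range goes beyond $\log X$, so it constrains the factorisation of $z$. Let $P^+(z)$ be the greatest prime factor of $z$, and let $E(z)$ be the largest exponent in its prime factorisation.

\begin{cor}\label{cor:factors}
Put $Y=(\log X)^{3/2}\cL^{-33}$.
\begin{itemize}
\item[(i)] For all but $O(M/\cL)$ triples in $\cM(X)$, the Markoff number $z$ has a prime power divisor greater than $Y$, and $P^+(z)E(z)>Y$.
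\item[(ii)] Given any set of $s\ge1$ primes, for all but $O(M/\cL)$ triples in $\cM(X)$ the largest divisor of $z$ composed of these primes is at most $\exp(\cL^{20}(s\log X)^{2/3})$.
\end{itemize}
\end{cor}

We are not able to replace the prime power in~(i) by a prime.

Our starting point is the determinant method of Bombieri and Pila~\cite{BP} and Heath-Brown~\cite{HB}, used with many primes simultaneously as in the two-dimensional larger sieve of Helfgott and Venkatesh~\cite{HV}, see also~\cite{Wal}. The new ingredients are a proof that the determinants formed from Markoff triples do not vanish, and the use of the Markoff tree to transport the resulting inequality between scales.

\section{Preliminaries}

\subsection{Parametrisation of Markoff triples}

We multiply all triples by $3$ and work on the surface
\begin{equation}\label{eq:surface}
x^2+y^2+z^2=xyz .
\end{equation}
The following description is classical, see~\cite{Bow,Cohn}. There is a unique family of polynomials $t_v=t_{-v}\in\Z[x,y,z]$, indexed by the primitive column vectors $v\in\Z^2$, such that $t_{(1,0)}=x$, $t_{(0,1)}=y$, $t_{(1,1)}=z$ and
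\begin{equation}\label{eq:edge}
t_{u+v}+t_{u-v}=t_ut_v\qquad\text{whenever }\det(u,v)=\pm1 .
\end{equation}
For $g\in\SL_2(\Z)$ with columns $u,v$, put $P\cdot g=(t_u(P),t_v(P),t_{u+v}(P))$. This is a right action by polynomial automorphisms defined over $\Z$. It preserves~\eqref{eq:surface} and satisfies
\begin{equation}\label{eq:equiv}
t_w(P\cdot g)=t_{gw}(P).
\end{equation}
In particular, each $g$ permutes $(\Z/q\Z)^3$ for every $q$.

Let $\cG$ be the monoid of matrices in $\SL_2(\Z)$ with nonnegative entries. It is freely generated by the two elementary matrices, so we regard its elements as words. Let $P_0=(3,3,6)$, and for $g\in\cG$ put
$$
P_g=P_0\cdot g=(x_g,y_g,z_g).
$$
By Markoff's theorem, $g\mapsto P_g/3$ is a bijection from $\cG$ to the set of Markoff triples with $z>\max\{x,y\}$.

We write $|v|$ for the $\ell^1$-norm on $\R^2$, and $e$ for the column vector $(1,1)$. For $g\in\cG$ with columns $u,v$, put
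$$
r(g)=|u|,\quad s(g)=|v|,\quad \rho(g)=(r(g),s(g))=(1,1)g,\quad \|g\|=|u|+|v|.
$$
Each of the maps $g\mapsto\rho(g)$ and $g\mapsto ge$ is a bijection from $\cG$ to the coprime pairs of positive integers. Hence
$$
\cG(N)=\{g\in\cG:\ \|g\|\le N\}
$$
has at most $N^2/2$ elements.

By Cohn~\cite{Cohn}, $t_v(P_0)=2\cosh\ell(v)$, where $2\ell(v)$ is the length of the simple closed geodesic in the homology class $v$ on the modular torus. McShane and Rivin~\cite{MR} proved that $\ell$ extends to a norm on $\R^2$. Since $t_v(P_0)\ge3$, we have
\begin{equation}\label{eq:norm}
\log t_v(P_0)=\ell(v)+O(1),\qquad \log t_v(P_0)\asymp|v| .
\end{equation}
We define
$$
\xi_g=(\log x_g,\log y_g),\qquad \lambda(g)=\ell(ge)/\|g\| .
$$
Then $|\xi_g|\asymp\log z_g\asymp\|g\|$ and $\lambda(g)\asymp1$.

\begin{lemma}\label{lem:linear}
For all $g,w\in\cG$,
$$
\xi_g=\lambda(g)\rho(g)+O(1),\qquad \lambda(gw)=\lambda(g)+O\left(\frac1{r(g)s(g)}\right).
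$$
\end{lemma}

\begin{proof}
For a nonzero $v=(v_1,v_2)$ in the first quadrant, put $\sigma(v)=v_2/|v|\in[0,1]$. Then
\begin{equation}\label{eq:slope}
|\sigma(u)-\sigma(v)|=\frac{|\det(u,v)|}{|u||v|}.
\end{equation}
As $\ell$ is a norm, $\ell(v)/|v|$ is a Lipschitz function of $\sigma(v)$. It therefore varies by $O(1/(r(g)s(g)))$ on the cone spanned by the columns of $g$. This cone contains $ge$ and $gwe$, so both claims follow, the first with the help of~\eqref{eq:norm}.
\end{proof}

\subsection{Counting primitive vectors and words}

\begin{lemma}\label{lem:lattice}
Let $c\in\R^2$ be nonzero and $A,B>0$. The number of primitive $v\in\Z^2$ with $|v|\le A$ and $|\langle c,v\rangle|\le B$ is $O(1+AB/|c|)$. The same holds with $\det(c,v)$ in place of $\langle c,v\rangle$.
\end{lemma}

\begin{proof}
The conditions define a symmetric convex set of area $O(AB/|c|)$. If it contains more than two primitive vectors, order them by argument. Consecutive ones span with the origin triangles of area at least $1/2$, which lie in the set and have disjoint interiors.
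\end{proof}

For $T>2$ and $\|g\|\ge T$, let $g[T]$ be the shortest initial segment of the word $g$ whose norm is at least $T$. Thus $T\le\|g[T]\|<2T$. We say that $b\in\cG$ is \emph{$K$-balanced} if $\min\{r(b),s(b)\}\ge\|b\|/K$. Since $\|bw\|=\langle\rho(b),we\rangle$, a $K$-balanced $b$ satisfies
\begin{equation}\label{eq:balanced}
\|w\|\le\frac{K\|bw\|}{\|b\|}\quad(w\in\cG),\qquad r(b)s(b)\ge\frac{\|b\|^2}{2K}.
\end{equation}

\begin{lemma}\label{lem:words}
Let $N\ge T>2$ and $K\ge2$.
\begin{itemize}
\item[(i)] At most $N^2/(r(b)s(b))$ elements of $\cG(N)$ begin with a given $b\in\cG$.
\item[(ii)] There are $O(N^2/K)$ elements $g$ with $T\le\|g\|\le N$ for which $g[T]$ is not $K$-balanced.
\end{itemize}
\end{lemma}

\begin{proof}
If $\|bw\|\le N$, then the two coordinates of $we$ are at most $N/r(b)$ and $N/s(b)$. This gives~(i).

For~(ii), let $\rho(g[T])=(r,s)$, where by symmetry we may assume $r<s$. Deleting the last letter of $g[T]$ leaves a word of norm $s$, so $s<T\le r+s$. Hence $s>T/2$, and for given $r$ there are at most $r$ possible values of $s$. If $g[T]$ is not $K$-balanced, then $r<2T/K$. By~(i), the number of such $g$ is
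$$
\ll\sum_{r<2T/K}r\cdot\frac{N^2}{rT}\ll\frac{N^2}{K}.
$$
\end{proof}

\subsection{Spacing of logarithms of Markoff triples}

There are about $H^2$ points $\xi_b$ with $b\in\cG(H)$, and they lie in a square of side $O(H)$. We show that most of them do not cluster. The proof is an averaging argument of the kind used for projection theorems.

\begin{lemma}\label{lem:spacing}
Let $N\ge16$ and $J\ge\log N$. There is a set $\cS\subseteq\cG(N)$ with the following properties.
\begin{itemize}
\item[(i)] $\#(\cG(H)\setminus\cS)\ll H^2/J$ for every $H\le N$.
\item[(ii)] For every disc of radius $1$, there are $O(J^6)$ elements $b\in\cS$ with $\xi_b$ in the disc.
\end{itemize}
\end{lemma}

\begin{proof}
We put all words of norm less than $16$ into $\cS$. Now let $H$ be a power of $2$ with $16\le H\le N$, and put $T=H^{1/2}$. Consider the words $b$ with $H\le\|b\|<2H$ for which $b_1=b[T]$ is $J$-balanced. By Lemma~\ref{lem:words}, this excludes $O(H^2/J)$ words of the range. Write $b=b_1b_2$ and $\eta(b_1)=\lambda(b_1)\rho(b_1)$. We have $\rho(b)=\rho(b_1)b_2$, so~\eqref{eq:balanced} and Lemma~\ref{lem:linear} give
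\begin{equation}\label{eq:eta}
\|b_2\|\le2JT,\qquad \xi_b=\eta(b_1)b_2+O(J).
\end{equation}
Divide the plane into unit squares.

First, only $O(J^2)$ different $b_2$ occur in any one square. Indeed, let $c$ be one of the points $\xi_b$ in the square, so that $|c|\asymp H$. For every $b$ whose point lies in the square,
$$
\det(\rho(b),\rho(b_2))=\det(\rho(b_1),(1,1))\ll T .
$$
By Lemma~\ref{lem:linear} it follows that $\det(c,\rho(b_2))\ll JT$. Lemma~\ref{lem:lattice} now leaves $O(J^2T^2/H)=O(J^2)$ possibilities for $\rho(b_2)$.

Second, we count the pairs $b=b_1b_2$, $b'=b_1'b_2$, with the same $b_2$, whose points lie in the same square. There are $O(H^2)$ pairs with $b=b'$. Fix $b_1\ne b_1'$ and put
$$
\Delta=\eta(b_1)-\eta(b_1'),\qquad j=|\det(\rho(b_1),\rho(b_1'))|\in[1,4H].
$$
Since $|\det(\rho(b_1),\Delta)|=\lambda(b_1')j$, we have $|\Delta|\gg j/T$. By~\eqref{eq:eta}, the primitive vector $b_2e$ satisfies $|b_2e|\le2JT$ and $\langle\Delta,b_2e\rangle\ll J$. By Lemma~\ref{lem:lattice} there are $O(J^2H/j)$ possibilities for $b_2$. By the same lemma, for fixed $b_1$ and any $V\ge1$, there are $O(V)$ words $b_1'$ with $V\le j<2V$. As there are $O(H)$ words $b_1$, the number of pairs is $O(J^2H^2\log H)$.

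Let $\mu(\square)$ be the number of our words $b$ with $\xi_b$ in the square $\square$. The two estimates and the Cauchy inequality give
$$
\sum_{\square}\mu(\square)^2\ll J^4H^2\log H\ll J^5H^2 .
$$
So the squares with $\mu(\square)>J^6$ account for $O(H^2/J)$ words. We put into $\cS$ the words of $\cG(N)$ counted in the other squares. Summing over $H$ gives~(i). Since $|\xi_b|\asymp\|b\|$, a disc of radius $1$ receives points from only $O(1)$ values of $H$, which gives~(ii).
\end{proof}

\subsection{A larger sieve for logarithmically separated points}

We write $|\cdot|_2$ for the Euclidean norm.

\begin{lemma}\label{lem:det}
Let $H\ge1$, and let $(x_i,y_i)$, $i=1,\ldots,h$, be pairs of positive integers not exceeding $\exp(H)$. Suppose that the points $\xi_i=(\log x_i,\log y_i)$ satisfy $|\xi_i-\xi_j|_2\ge1$ for $i\ne j$. Let $\nu_q$ be the number of classes modulo $q$ occupied by the pairs. Then
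$$
\sum_q\Lambda(q)(h-\nu_q)\ll hH^2 .
$$
\end{lemma}

\begin{proof}
Let $\kappa$ be a large absolute constant. Taking integer parts of the coordinates of $\kappa\xi_j$, we obtain
$$
m_j=(\alpha_j,\beta_j)=\kappa\xi_j-\varepsilon_j\in\Z_{\ge0}^2,\qquad\varepsilon_j\in[0,1)^2 .
$$
Let $A$ be the $h\times h$ integer matrix with entries
$$
A_{ij}=x_i^{\alpha_j}y_i^{\beta_j}=\exp\langle\xi_i,m_j\rangle .
$$
We have
$$
\langle\xi_i,m_j\rangle=\frac\kappa2|\xi_i|_2^2+\Bigl(\frac\kappa2|\xi_j|_2^2-\langle\xi_j,\varepsilon_j\rangle\Bigr)-\frac\kappa2|\xi_i-\xi_j|_2^2-\langle\xi_i-\xi_j,\varepsilon_j\rangle .
$$
Hence, after its rows and columns are multiplied by positive numbers, $A$ has diagonal entries $1$, and its other entries are positive and at most
$$
\exp\left(-(\kappa/2-2)|\xi_i-\xi_j|_2^2\right).
$$
A disc of radius $R\ge1$ contains $O(R^2)$ of the points $\xi_j$. So for large $\kappa$ the off-diagonal entries in each row have sum less than $1$. Therefore $\det A\ne0$. Also $h\ll H^2$ and $\log A_{ij}\ll H^2$, so
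\begin{equation}\label{eq:detsize}
\log|\det A|\ll hH^2 .
\end{equation}

Fix a prime $p$. For $i\ge2$, let $k_i\ge0$ be the largest $k$ such that $(x_i,y_i)$ is congruent modulo $p^k$ to an earlier pair. For $i=h,h-1,\ldots,2$ in turn, subtract from the $i$th row the row of such an earlier pair. This shows that
$$
\ord_p\det A\ge\sum_{i\ge2}k_i=\sum_{k\ge1}(h-\nu_{p^k}).
$$
It remains to multiply by $\log p$, sum over $p$ and use~\eqref{eq:detsize}.
\end{proof}

\subsection{Incidences modulo prime powers}

In this subsection we fix an integer $a$ and a prime power $q=p^k$. Let $\cO$ be the ring of integers of an algebraic closure of $\Q_p$, with $\ord_pp=1$. For $P,Z\in\cO^3$, let $\delta(P,Z)$ be the minimum of $k$ and the valuations of the three coordinates of $P-Z$. Then
\begin{equation}\label{eq:ultra}
\delta(P,P')\ge\min\{\delta(P,Z),\delta(P',Z)\},
\end{equation}
and $\delta$ is invariant under the action of $\SL_2(\Z)$.

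We begin with a form of B\'ezout's theorem that is uniform in $a$ and $q$.

\begin{lemma}\label{lem:bezout}
Let $u,v$ be primitive vectors with $d=|\det(u,v)|\ge1$. There is a multiset $\cZ_{u,v}$ of $4d$ points of $\cO^3$ such that
$$
\sum_{Z\in\cZ_{u,v}}\delta(P,Z)\ge k/2
$$
for every integer point $P$ of~\eqref{eq:surface} with $t_u(P)\equiv t_v(P)\equiv a\pmod q$.
\end{lemma}

\begin{proof}
By~\eqref{eq:equiv} we may assume that $u=(1,0)$ and $v=(c,d)$. Thus $t_u=x$.

We claim that $t_v(a,y,z)$ has degree $d$ in $y,z$, and that its leading form takes the value $\zeta^c$ at $(y,z)=(1,\zeta)$, for each complex root $\zeta$ of $\zeta^2-a\zeta+1$. For $d=1$ this follows from the recurrence
$$
t_{(c+1,1)}+t_{(c-1,1)}=x\,t_{(c,1)} .
$$
For $d\ge2$, write $v=v_1+v_2$, where $\det(v_1,v_2)=\pm1$ and both second coordinates are positive. The second coordinate of $v_1-v_2$ is less than $d$ in absolute value. The claim then follows by induction from $t_v=t_{v_1}t_{v_2}-t_{v_1-v_2}$.

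Let $f(y,z)=z^2-ayz+y^2+a^2$, with roots $z_\pm(y)$ in $z$, and put
$$
F(y)=\prod_{\pm}\bigl(t_v(a,y,z_\pm(y))-a\bigr)\in\Z[y].
$$
This resultant lies in the ideal of $\Z[y,z]$ generated by $f$ and $t_v(a,y,z)-a$. As $y\to\infty$, the ratios $z_\pm(y)/y$ tend to $\zeta$ and $\zeta^{-1}$. By the claim, $F$ is therefore monic of degree $2d$. Let $y_1,\ldots,y_{2d}\in\cO$ be its roots, and let $\cZ_{u,v}$ consist of the points $(a,y_j,z_\pm(y_j))$.

Let $P=(x,y,z)$ be as in the statement. Then $q$ divides $x-a$, $f(y,z)$ and $F(y)$. Hence the numbers $k_j=\min\{k,\ord_p(y-y_j)\}$ have sum at least $k$. Moreover $\ord_pf(y_j,z)\ge k_j$, so $\ord_p(z-z_\pm(y_j))\ge k_j/2$ for one choice of sign. The corresponding point $Z$ has $\delta(P,Z)\ge k_j/2$.
\end{proof}

The next proof counts consecutive incidences, as in Sz\'ekely's proof~\cite{Sze} of the Szemer\'edi--Trotter theorem, and then applies the ultrametric maximum principle for potentials.

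\begin{lemma}\label{lem:incidence}
Let $\cP$ be a set of $h\ge1$ integer points of~\eqref{eq:surface}, and put
$$
W=\frac1k\sum_{P,P'\in\cP}\delta(P,P').
$$
Let $D\ge2$, and let $\cU$ be the set of primitive vectors $u$ with positive coordinates and $|u|\le D$. Then
$$
\#\{(P,u)\in\cP\times\cU:\ t_u(P)\equiv a\ (\mathrm{mod}\ q)\}\ll h+D^2(hW)^{1/3}.
$$
\end{lemma}

\begin{proof}
Let $\cP_R$ be the set of $P\in\cP$ for which the congruence has at least $R$ solutions $u\in\cU$, and put $h_R=\#\cP_R$. We show that
\begin{equation}\label{eq:rich}
h_R\ll D^3W^{1/2}R^{-3/2}\qquad(R\ge2).
\end{equation}
We may assume that $h_R>0$. Then $R\le D^2$, and so $B=4D^2/R\ge1$.

Let $\cZ$ be the union, as a multiset, of the $\cZ_{u,v}$ over all pairs $\{u,v\}\subseteq\cU$ with $1\le|\det(u,v)|\le B$. By Lemma~\ref{lem:lattice}, for each $u$ there are $O(B)$ such $v$ with $|v|\le|u|$. Therefore
$$
\#\cZ\ll D^2B^2\ll D^6/R^2 .
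$$

Let $P\in\cP_R$ have exactly $R'\ge R$ solutions, and order them by $\sigma(u)$. At least $(R'-1)/2\ge R/4$ of the gaps between consecutive values of $\sigma$ are at most $2/(R'-1)\le4/R$. By~\eqref{eq:slope}, the corresponding pairs have $|\det(u,v)|\le B$. So Lemma~\ref{lem:bezout} gives
\begin{equation}\label{eq:lower}
\sum_{Z\in\cZ}\delta(P,Z)\ge kR/8\qquad(P\in\cP_R).
\end{equation}

Let $\cP'$ be the set of $P\in\cP_R$ with $\sum_{P'\in\cP}\delta(P,P')\le2kW/h_R$. By the definition of $W$, we have $\#\cP'\ge h_R/2$. Given $Z\in\cZ$, choose $P^*\in\cP'$ with $\delta(P^*,Z)$ maximal. By~\eqref{eq:ultra}, $\delta(P,Z)\le\delta(P,P^*)$ for all $P\in\cP'$, and hence
$$
\sum_{P\in\cP'}\delta(P,Z)\le2kW/h_R .
$$
Summing over $Z$ and comparing with~\eqref{eq:lower}, we get
$$
h_RR\ll\frac{D^6W}{R^2h_R},
$$
which is~\eqref{eq:rich}.

For any integer $R_0\ge1$, the number of pairs $(P,u)$ is now
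$$
\sum_{R\ge1}h_R\ll hR_0+D^3W^{1/2}R_0^{-1/2}.
$$
We take $R_0=\lceil D^2W^{1/3}h^{-2/3}\rceil$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:gcd}}

The argument has three steps.
\begin{itemize}
\item Lemmas~\ref{lem:spacing} and~\ref{lem:det} bound the number of words of norm at most $H$ whose triple is congruent to another one, summed over all moduli.
\item A typical longer word is a product $bw$ with $\|b\|\asymp H$, and $w$ permutes the residue classes. So classes that contain a large proportion of all triples force congruences between the triples $P_b$.
\item We treat the classes that contain a proportion of about $H^{-2}$ at the scale $H$, and sum over the scales.
\end{itemize}

\begin{lemma}\label{lem:collide}
Let $N$, $J$ and $\cS$ be as in Lemma~\ref{lem:spacing}, and let $2\le H\le N$. Let $S_q(H)$ be the number of $b\in\cS\cap\cG(H)$ such that $P_b\equiv P_{b'}\pmod q$ for some other $b'\in\cS\cap\cG(H)$. Then
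$$
\sum_q\Lambda(q)S_q(H)\ll J^6H^4 .
$$
\end{lemma}

\begin{proof}
Call two distinct words $b,b'\in\cS\cap\cG(H)$ neighbours if $|\xi_b-\xi_{b'}|_2<1$. Each word has at most $V$ neighbours, where $1\le V\ll J^6$. For distinct words we have $P_b\ne P_{b'}$ and $\log\gcd(P_b-P_{b'})\ll H$. So congruences between neighbours contribute $O(VH^3)$ to the sum.

Let $S_q'$ be the number of $b$ with $P_b\equiv P_{b'}\pmod q$ for some $b'\ne b$ that is not a neighbour of $b$. Select each word of $\cS\cap\cG(H)$ independently with probability $1/(4V)$, and keep the selected words that have no selected neighbour. Two given words that are not neighbours are both kept with probability at least
$$
\frac1{(4V)^2}\left(1-\frac{2V}{4V}\right)=\frac1{32V^2}.
$$
Lemma~\ref{lem:det}, with a constant multiple of $H$, applies to the pairs $(x_b,y_b)$ of the $h$ words that are kept. The quantity $h-\nu_q$ is at least half the number of these pairs that are not alone in their class modulo $q$. Its expectation is therefore at least $S_q'/(64V^2)$, while the expectation of $h$ is $O(H^2/V)$. Hence $\sum_q\Lambda(q)S_q'\ll VH^4$.
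\end{proof}

\begin{prop}\label{prop:main}
Let $N\ge16$ and $K\ge\log N$. There is a set $\cA\subseteq\cG(N)$, omitting $O(N^2K^{-1}\log N)$ words, such that
$$
\sum_{\substack{g,g'\in\cA\\ g\ne g'}}\log\gcd(P_g-P_{g'})\ll K^{17}N^4 .
$$
\end{prop}

\begin{proof}
If $K>N/4$, we take $\cA=\cG(N)$ and use the trivial bound $O(N^5)$. Assume that $K\le N/4$, and let $\cS$ be given by Lemma~\ref{lem:spacing} with $J=K^2$. Below, $H$ runs over the powers of $2$ with $4\le H\le N/K$.

Let $\cA$ be the set of $g\in\cS$ with $\|g\|\ge N/K$ such that, for every $H$, the word $g[H]$ is $K$-balanced and lies in $\cS$. By Lemmas~\ref{lem:words} and~\ref{lem:spacing} and by~\eqref{eq:balanced}, the number of omitted words is
$$
\ll\frac{N^2}{K^2}+\sum_H\left(\frac{N^2}{K}+\frac{H^2}{J}\cdot\frac{KN^2}{H^2}\right)\ll\frac{N^2\log N}{K}.
$$

Fix $q$. For $c\in(\Z/q\Z)^3$, let $\mu_q(c)$ be the number of $g\in\cA$ with $P_g\equiv c\pmod q$. By~\eqref{eq:gcd}, it is enough to show that
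\begin{equation}\label{eq:goal}
\sum_q\Lambda(q)\sum_{c:\ \mu_q(c)\ge2}\mu_q(c)^2\ll K^{17}N^4 .
\end{equation}

Put $R_H=(KN/H)^2$. By~\eqref{eq:balanced}, every $g\in\cA$ has the form $bw$ with $b\in\cS\cap\cG(2H)$ and $w\in\cG(KN/H)$, and there are at most $R_H/2$ such $w$. Let $\cE$ be any set of classes modulo $q$. For fixed $w$, the condition that $P_b\cdot w$ lies in one of the classes of $\cE$ confines $P_b$ to $\#\cE$ classes. It therefore holds for at most $\#\cE+S_q(2H)$ words $b$. Thus
$$
\sum_{c\in\cE}\mu_q(c)\le\frac12R_H\bigl(\#\cE+S_q(2H)\bigr).
$$
We apply this to $\cE=\{c:\ \mu_q(c)\ge R_H\}$. The left side is then at least $R_H\#\cE$, and so it is at most $R_HS_q(2H)$. Lemma~\ref{lem:collide} gives
\begin{align*}
\sum_q\Lambda(q)\sum_{c:\ R_H\le\mu_q(c)<4R_H}\mu_q(c)^2&\le4R_H^2\sum_q\Lambda(q)S_q(2H)\\
&\ll R_H^2J^6H^4=K^{16}N^4 .
\end{align*}

We have $4R_4\ge N^2>\#\cA$, and $R_H\le4K^4$ for the largest $H$. So the $O(\log N)$ intervals $[R_H,4R_H)$ cover all values $\mu_q(c)\ge4K^4$. For the remaining classes we use $\cA\subseteq\cS$ and Lemma~\ref{lem:collide} once more:
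$$
\sum_q\Lambda(q)\sum_{c:\ 2\le\mu_q(c)<4K^4}\mu_q(c)^2\le4K^4\sum_q\Lambda(q)S_q(N)\ll K^{16}N^4 .
$$
Since $\log N\le K$, this proves~\eqref{eq:goal}.
\end{proof}

From now on $N=C\log X$, where $C$ is an absolute constant. By~\eqref{eq:norm}, we can choose $C$ so that every triple of $\cM(X)$ except $(1,1,1)$ equals $P_g/3$ for some $g\in\cG(N)$. We have $M\asymp N^2$ and $\log N=\cL+O(1)$.

Apply Proposition~\ref{prop:main} with $2K$ in place of $K$, and let $\cM^*$ consist of the triples $P_g/3\in\cM(X)$ with $g\in\cA$. This proves the first assertion of Theorem~\ref{thm:gcd}. For $K=\cL^2$ the set $\cM^*$ omits $O(M/\cL)$ triples and the sum is $O(\cL^{34}M^2)$, which gives the second.\qed

\subsection{Proof of Corollary~\ref{cor:graph}}

Let $C_p$ be the number of ordered pairs of distinct triples of $\cM^*$ that are congruent modulo $p$. By~\eqref{eq:gcd} and Theorem~\ref{thm:gcd},
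$$
\sum_pC_p\log p\ll\cL^{34}M^2 .
$$
Hence $C_p>\cL^{35}M^2/Q$ for only $O(Q/(\cL\log Q))$ primes $p>Q^{1/2}$. Since $Q\ge\cL^{35}$, the number of primes $p\le Q^{1/2}$ is also $O(\pi(Q)/\cL)$. By the Cauchy inequality, $\cM^*$ occupies at least
$$
\frac{(\#\cM^*)^2}{\#\cM^*+C_p}
$$
classes modulo $p$, and the remaining assertions follow.\qed

\subsection{Proof of Theorem~\ref{thm:sieve}}

Put
$$
H=N^{3/4},\qquad D=\cL N/H .
$$
Let $\cA\subseteq\cG(2H)$ be given by Proposition~\ref{prop:main}, with $2H$ in place of $N$ and with $K=\cL^3$. It omits $O(H^2/\cL^2)$ words. Let $\cP=\{P_b:\ b\in\cA\}$, so that $h=\#\cP\ll H^2$, and put
$$
G_p=\sum_{\substack{P,P'\in\cP\\ P\ne P'}}\ord_p\gcd(P-P').
$$
Then
\begin{equation}\label{eq:Gp}
\sum_pG_p\log p\ll\cL^{51}H^4 .
\end{equation}

Let $\cM^\dagger$ be the set of triples $P_g/3\in\cM(X)$ such that $\|g\|\ge H$ and $g[H]$ is an $\cL$-balanced element of $\cA$. This set does not depend on $a$ or $n$. By Lemma~\ref{lem:words} and~\eqref{eq:balanced}, the number of omitted triples is
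$$
\ll H^2+\frac{N^2}{\cL}+\frac{H^2}{\cL^2}\cdot\frac{\cL N^2}{H^2}\ll\frac M\cL .
$$

For such a $g$, write $g=bw$ with $b=g[H]$, and put $u=we$. The pair $(P_b,u)$ determines $g$, and $|u|\le D$ by~\eqref{eq:balanced}. By~\eqref{eq:equiv}, the Markoff number $z$ of $P_g/3$ satisfies
$$
3z=t_{ge}(P_0)=t_u(P_b).
$$
We apply Lemma~\ref{lem:incidence} with $q=p^k$ and with $3a$ in place of $a$. Here $W\le h+G_p/k$. So the number of triples in $\cM^\dagger$ with $z\equiv a\pmod{p^k}$ is
\begin{align*}
&\ll H^2+D^2H^{4/3}+D^2H^{2/3}(G_p/k)^{1/3}\\
&\ll\cL^2N^2\left(N^{-1/2}+\left(\frac{G_p}{kH^4}\right)^{1/3}\right).
\end{align*}

To obtain the sum in Theorem~\ref{thm:sieve}, we multiply by $\log p$ and sum over the prime powers $p^k\mid n$. The first term contributes $O(\cL^2N^{3/2}\log n)$. For the second, put $k_p=\ord_pn$. By the H\"older inequality and~\eqref{eq:Gp},
\begin{align*}
\sum_{p\mid n}\log p\sum_{k=1}^{k_p}\left(\frac{G_p}{kH^4}\right)^{1/3}
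&\ll\sum_{p\mid n}(k_p\log p)^{2/3}\left(\frac{G_p\log p}{H^4}\right)^{1/3}\\
&\ll\cL^{17}(\log n)^{2/3}.
\end{align*}
Since $N^2\asymp M$ and $N\asymp\log X$, the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:factors}}

For~(i), we may discard the triples outside $\cM^\dagger$, and also the $O(M/\cL^2)$ triples with $\log z<(\log X)/\cL$. If $\log n\ll Y$, then Theorem~\ref{thm:sieve} with $a=0$ gives
$$
\sum_{(x,y,z)\in\cM^\dagger}\log\gcd(z,n)\ll\cL^{-3}M\log X .
$$
So $z\mid n$ for only $O(M/\cL^2)$ of the remaining triples.

If all prime power divisors of $z$ are at most $Y$, then $z$ divides the least common multiple of the integers up to $Y$. If $P^+(z)E(z)\le Y$, choose $j$ with $2^j\le E(z)<2^{j+1}$. Then $z$ divides
$$
\prod_{p\le Y/2^j}p^{2^{j+1}} .
$$
Altogether these are $O(\cL)$ integers $n$, and each has $\log n\ll Y$ by Chebyshev's estimate. This proves~(i).

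Part~(ii) is trivial when $s>(\log X)^{1/2}$. Otherwise let $n$ be the product of $p^{\lfloor\log X/\log p\rfloor}$ over the given primes, so that $\log n\le s\log X$. The divisor in question is $\gcd(z,n)$. By Theorem~\ref{thm:sieve}, the sum of its logarithm over $\cM^\dagger$ is $O(\cL^{19}M(s\log X)^{2/3})$. Hence the logarithm exceeds $\cL^{20}(s\log X)^{2/3}$ for only $O(M/\cL)$ triples.\qed

\end{document}
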